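\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\logeps}{|\log\e|}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calX}{\mathcal X}
\newcommand{\calL}{\mathcal L}
\newcommand{\calH}{\mathcal H}
\newcommand{\vol}{\,\mathrm{vol}_g}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf 1}
\newcommand{\vp}{\varphi}
\newcommand{\step}[1]{\par\medskip\noindent{\it #1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Renormalized energy by averaging over circles]{Ginzburg-Landau vortices on Riemannian surfaces: the renormalized energy by averaging over circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

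\begin{abstract}
We give a short proof of the theorem of Ignat and Jerrard on the second order $\Gamma$-convergence of the Ginzburg-Landau energy of tangent vector fields on a closed oriented surface. The theorem is obtained in full, for every genus and for the same class of continuous potentials, including the compactness and quantization of the flux integrals. The new tool is an elementary inequality that replaces the vortex ball construction. It combines two facts: the energy controls the mean square of the circulation over all circles, and $N^2\ge|N|$ for every integer $N$. No result from Ginzburg-Landau theory, planar or otherwise, is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider tangent vector fields on a closed surface whose length is pushed towards $1$ by a penalization of strength $\e^{-2}$. When their energy is of order $\logeps$, such fields develop finitely many vortices as $\e\to0$. Ignat and Jerrard \cite{IJ} found the next term in the energy. It depends on the positions and degrees of the vortices and, in positive genus, on a vector of flux integrals that is confined to a lattice moving with the vortices. The purpose of this paper is to prove their theorem in a simpler way.

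\subsection{The model}
Throughout, $(S,g)$ is a compact, connected, oriented Riemannian surface without boundary. It has genus $\mathfrak g$, Euler characteristic $\chi(S)$, Gauss curvature $\kappa$ and Levi-Civita connection $D$. The potential $F:[0,\infty)\to[0,\infty)$ is continuous and, for some $c_0>0$,
\begin{equation}\label{F}
F(1)=0,\qquad F(s^2)\ge c_0(1-s)^2\quad\text{for } s\ge0 .
\end{equation}
We write $\calX^{1,p}(S)$ for the tangent vector fields of class $W^{1,p}$. For $u\in\calX^{1,2}(S)$ and $U\subset S$ we set
\[
E_\e(u;U):=\int_U\Big(\frac12|Du|_g^2+\frac1{4\e^2}F(|u|_g^2)\Big)\vol,\qquad E_\e(u):=E_\e(u;S).
\]

\subsection{Vortices}
Let $i$ be the rotation by $+\pi/2$ in $TS$. The {\it current} and the {\it vorticity} of $u$ are
\[
j(u):=(Du,iu)_g,\qquad \omega(u):=dj(u)+\kappa\vol .
\]
Thus $\langle\omega(u),\vp\rangle=\int_S j(u)\wedge d\vp+\int_S\vp\kappa\vol$ for Lipschitz $\vp$. Vorticities are measured in the $W^{-1,1}$ norm, by which we mean the norm dual to that of $W^{1,\infty}(S)$. Their limits will have the form
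\begin{equation}\label{mu}
\mu=2\pi\sum_{k=1}^n d_k\delta_{a_k},\qquad a_k\in S\text{ distinct},\quad d_k\in\Z\setminus\{0\},\quad \sum_{k=1}^n d_k=\chi(S),
\end{equation}
where $n=0$ is allowed. The vorticity does not see the harmonic part of the current. To record that part, fix an $L^2$-orthonormal basis $\eta_1,\dots,\eta_{2\mathfrak g}$ of the harmonic $1$-forms, and define the {\it flux integrals} $\Phi(u)\in\R^{2\mathfrak g}$ by
\[
\Phi_m(u):=\int_S(j(u),\eta_m)_g\vol .
\]

\subsection{Aim}
The central difficulty is to show that a cluster of vortices of total degree $d$ costs at least $\pi|d|\logeps-C$, whatever the number, signs and arrangement of its members. We aim to prove this without locating the vortices. Here is the idea, stated informally in the plane. By Plancherel's theorem, every $1$-form $X$ satisfies
\[
\frac12\int_{\R^2}|X|^2\ \ge\ \int_0^\infty\!\!\int_{\R^2}\Big(\frac1{2\pi}\int_{\partial B_s(x)}X\Big)^2\,\frac{dx\,ds}{s^3}.
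\]
If $X$ is the differential of a phase, the quantity in parentheses is an integer for most circles of radius $s\gg\e$. Its square is then at least its absolute value, whose integral over $x$ is at least $\pi s^2|d|$. Integration over $\e<s<1$ gives $\pi|d|\logeps$, with the sharp constant. Proposition \ref{P.main} is the exact form of this argument.

\section{Main results}

The three statements of this section are due to Ignat and Jerrard \cite[Theorem 2.1, Proposition 2.4, Theorem 2.5]{IJ}. The first two describe the objects that appear in the third, which is the main theorem.

\subsection{Canonical harmonic vector fields}
Given $(a;d)$ as in \eqref{mu}, a unit vector field $u^*\in\calX^{1,1}(S)$ is called {\it canonical harmonic} if $\omega(u^*)=\mu$ and $d^*j(u^*)=0$. Let $\psi$ be the function of mean zero with $-\Delta\psi\vol=\mu-\kappa\vol$. For $\Phi\in\R^{2\mathfrak g}$ put
\begin{equation}\label{jstar}
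j^*_\Phi:=-\star d\psi+\sum_{m=1}^{2\mathfrak g}\Phi_m\eta_m,\qquad\text{so that}\quad dj_\Phi^*=\mu-\kappa\vol,\quad d^*j^*_\Phi=0 .
\end{equation}
Fix a basis of $H_1(S;\Z)$ and represent it by smooth loops $\gamma_1,\dots,\gamma_{2\mathfrak g}$ that avoid the points $a_k$. Let $A=-j(\tau)$ be the connection form of any unit vector field $\tau$ along $\gamma_\ell$, and set
\[
\alpha_{\ell m}:=\int_{\gamma_\ell}\eta_m,\qquad \zeta_\ell(a;d):=\int_{\gamma_\ell}(-\star d\psi+A)\ \in\R/2\pi\Z,
\]
\[
\calL(a;d):=\{\Phi\in\R^{2\mathfrak g}:\ \alpha\Phi+\zeta(a;d)\in(2\pi\Z)^{2\mathfrak g}\}.
\]
The matrix $\alpha$ is invertible by the theorems of de Rham and Hodge, so $\calL(a;d)$ is a translate of a fixed lattice.

\begin{theorem}\label{T.can}
The vector $\zeta(a;d)$ does not depend on the representatives $\gamma_\ell$ or on $\tau$. Moreover:
\begin{itemize}
\item[1)] The currents of the canonical harmonic vector fields are exactly the forms $j^*_\Phi$ with $\Phi\in\calL(a;d)$.
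\item[2)] The field $u^*=u^*(a,d,\Phi)$ with current $j^*_\Phi$ is unique up to a constant rotation. It is smooth away from the $a_k$ and lies in $\calX^{1,p}(S)$ for all $p<2$.
\item[3)] On measures \eqref{mu} with $\sum_k|d_k|$ bounded, $\zeta$ is continuous for the $W^{-1,1}$ norm.
\end{itemize}
\end{theorem}

\subsection{Renormalized energy}
For $\Phi\in\calL(a;d)$ and $u^*=u^*(a,d,\Phi)$, the {\it renormalized energy} is
\begin{equation}\label{Wdef}
W(a,d,\Phi):=\lim_{r\to0}\Big(\frac12\int_{\{\dist(\cdot,a_k)>r\ \forall k\}}|Du^*|_g^2\vol+\pi\log r\sum_k d_k^2\Big).
\end{equation}
Let $G$ be the Green's function of $-\Delta$ with mean zero, and let $H(y,y)$ be the limit of $G(x,y)+\frac1{2\pi}\log\dist(x,y)$ as $x\to y$. Let $\psi_0$ be the solution with mean zero of $-\Delta\psi_0=\bar\kappa-\kappa$, where $\bar\kappa$ is the mean of $\kappa$. Then
\begin{equation}\label{psiG}
\psi=2\pi\sum_kd_kG(\cdot,a_k)+\psi_0 .
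\end{equation}

\begin{propo}\label{P.W}
The limit \eqref{Wdef} exists and equals
\[
4\pi^2\sum_{l<k}d_ld_kG(a_l,a_k)+2\pi\sum_k\big[\pi d_k^2H(a_k,a_k)+d_k\psi_0(a_k)\big]+\frac12|\Phi|^2+\frac12\int_S|d\psi_0|_g^2\vol .
\]
\end{propo}

\subsection{$\Gamma$-convergence}
For $U\subset\R^2$ and $v\in H^1(U;\C)$, let
\[
E^0_\e(v;U):=\int_U\frac12|dv|^2+\frac1{4\e^2}F(|v|^2),\qquad I(\e):=\inf\{E^0_\e(v;B_1):v=e^{i\theta}\text{ on }\partial B_1\},
\]
where $\theta$ is the polar angle. The same infimum on $B_r$ equals $I(\e/r)$. Extending competitors by $e^{i\theta}$ shows that $I(t)+\pi\log t$ is nondecreasing. The core energy is
\begin{equation}\label{iota}
\iota_F:=\lim_{t\to0}\big(I(t)+\pi\log t\big)=\inf_{t>0}\big(I(t)+\pi\log t\big).
\end{equation}
It is finite, see Remark \ref{R.iota}.

\begin{theorem}\label{T.main}
Let $F$ satisfy \eqref{F}.
\begin{itemize}
\item[1)] (Compactness) Suppose that $u_\e\in\calX^{1,2}(S)$ and, for some integer $T\ge0$,
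\begin{equation}\label{bound}
E_\e(u_\e)\le T\pi\logeps+C .
\end{equation}
Then, along a sequence $\e\to0$,
\begin{equation}\label{conv}
\omega(u_\e)\to\mu\quad\text{in }W^{-1,1},
\end{equation}
where $\mu$ is as in \eqref{mu} and $\sum_k|d_k|\le T$. If $\sum_k|d_k|=T$, then $n=T$, all $|d_k|=1$, and a subsequence of $\Phi(u_\e)$ converges to a point of $\calL(a;d)$.

\item[2)] ($\Gamma$-liminf inequality) Suppose that $u_\e\in\calX^{1,2}(S)$ satisfy \eqref{conv} with all $|d_k|=1$, and that\footnote{The convergence of $\Phi(u_\e)$ is implicit in \cite[Theorem 2.5]{IJ}, where it is what ties $\Phi$ to $u_\e$. It is written out in \cite[Proposition 9.1]{IJ}.} $\Phi(u_\e)\to\Phi\in\calL(a;d)$. Then
\[
\liminf_{\e\to0}\big[E_\e(u_\e)-n\pi\logeps\big]\ge W(a,d,\Phi)+n\iota_F .
\]

\item[3)] ($\Gamma$-limsup inequality) Let $\mu$ be as in \eqref{mu} with all $|d_k|=1$, and let $\Phi\in\calL(a;d)$. There are $u_\e\in\calX^{1,2}(S)$ with $|u_\e|_g\le1$ that satisfy \eqref{conv}, $\Phi(u_\e)\to\Phi$ and
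\[
E_\e(u_\e)-n\pi\logeps\to W(a,d,\Phi)+n\iota_F .
\]
\end{itemize}
\end{theorem}

Ignat and Jerrard go on to treat two extrinsic models for surfaces in $\R^3$. We do not discuss these.

\medskip
\noindent{\it Outline of the article.} Section \ref{S.earlier} compares the proof with earlier ones, and Section \ref{S.not} fixes notation. Theorem \ref{T.can} and Proposition \ref{P.W} are proved in Section \ref{S.can}. The new inequality is in Section \ref{S.circ}. We deduce compactness from it in Section \ref{S.comp} and prove the two $\Gamma$-inequalities in Section \ref{S.gamma}.

\section{Challenges and earlier work}\label{S.earlier}

A proof of Theorem \ref{T.main} has to deal with three issues.

The first is the concentration of energy and vorticity. The usual tool is the procedure of growing and merging balls due to Jerrard \cite{Je} and Sandier \cite{Sa}. It underlies the Jacobian estimate of Jerrard and Soner \cite{JS}, the short planar proof of second order $\Gamma$-convergence by Alicandro and Ponsiglione \cite{AP}, and its extension to general targets by Monteil, Rodiac and Van Schaftingen \cite{MRV}. In \cite{IJ} it is carried over to surfaces. We use one inequality instead, Proposition~\ref{P.main}. It applies directly to $H^1$ fields and involves no covering and no induction. Both the Jacobian estimate and the localized lower bound follow from it by choosing test functions.

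The ingredients of this inequality have precedents. Lemma \ref{L.circ} is a form, for the logarithmic kernel, of the decomposition of the Coulomb potential into balls by Fefferman and de la Llave \cite{FL}, who combined it with counting the particles in each ball; see also \cite{HS}. Integration over the levels of $|u|$ is Sandier's device \cite{Sa}, and the cost of $|u|$ is estimated circle by circle in \cite{Je}. We know of no earlier use of such a decomposition in place of the ball construction.

The second issue is the flux. In \cite{IJ} it is controlled at fixed $\e$. This takes an estimate of the distance from $\Phi(u_\e)$ to an $\e$-dependent lattice, a stability estimate for the lattice, a clustering of the vortices, and a comparison with $\e$-dependent canonical fields. We pass to a weak limit $u$ of the fields first, as is done in \cite{AP,MRV} and, for a discrete model on surfaces, by Canevari and Segatti \cite{CS}. The flux of $u$ lies in $\calL(a;d)$ because $u$ has unit length, and none of those four steps is needed.

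The third issue is the constant $\iota_F$. In \cite{IJ} it is extracted on balls that shrink with $\e$, which requires rates of convergence for the vorticity. We use isothermal coordinates, in which the connection form is co-closed. Its interaction with the current then passes to the limit exactly as the flux does, and discs of fixed radius suffice. The comparison with $I(\e)$ by a change of boundary values, and the upper bound, follow the planar pattern of Bethuel, Brezis and H\'elein \cite{BBH} and of \cite{AP}.

\section{Notation and background}\label{S.not}

We take for granted isothermal coordinates, the Hodge decomposition, elliptic regularity and the basic theory of Sobolev spaces. In particular, a function in $H^1$ restricts to an $H^1$ function on $\partial B_s(x)$ for every $s$ and a.e.\ $x$, and for every $x$ and a.e.\ $s$. Constants $C$ never depend on $\e$ or on the radii $r,s$.

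\subsection{Charts}
A {\it chart at} $P\in S$ is a system of oriented coordinates, defined near the closure of a disc $\Omega=B_{r_0}\subset\R^2$, in which $P=0$ and
\[
g=e^{2\sigma}|dx|^2,\qquad\sigma(0)=0,\qquad 2Kr_0\le1\quad\text{for }K:=\sup_\Omega|d\sigma| .
\]
In a chart, norms and discs are Euclidean, and $B_r=B_r(0)$. On $1$-forms, the operator $\star$ and the $L^2$ inner product are the same for both metrics. The unit field $\tau=e^{-\sigma}\partial_1$ satisfies $D\tau=-iA\tau$, where
\[
A=-\star d\sigma,\qquad dA=\kappa\vol,\qquad d^*A=0,\qquad|A|\le K .
\]
Write $u=v\tau$ with $v:\Omega\to\C$, so that $Du=(dv-iAv)\tau$. Put
\[
\rho:=|v|,\qquad j(v):=v_1dv_2-v_2dv_1,\qquad\Theta:=\one_{\{\rho>0\}}\,j(v)/\rho^2 .
\]
If $v$ is $H^1$ and nowhere zero on a circle $\Gamma$, then $\frac1{2\pi}\int_\Gamma\Theta$ is its winding number. We have
\begin{equation}\label{jloc}
j(u)+A=j(v)+(1-\rho^2)A,\qquad\omega(u)=d(j(u)+A),\qquad dj(v)=2\,dv_1\wedge dv_2,
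\end{equation}
and, for $U\subset\Omega$,
\[
E_\e(u;U)=\int_U\frac12\rho^2|\Theta-A|^2+\frac12|d\rho|^2+\frac{e^{2\sigma}}{4\e^2}F(\rho^2).
\]
Since $|\sigma|\le\frac12$, Young's inequality and \eqref{F} give a constant $\Lambda=\Lambda(c_0)$ such that
\begin{equation}\label{Eloc}
E_\e(u;U)\ge\frac12\int_U\rho^2|\Theta-A|^2+\frac{\pi}{\Lambda\e}\int_U|1-\rho|\,|d\rho| .
\end{equation}

Given $\mu$ as in \eqref{mu}, we fix disjoint charts at the points $a_k$, with a common $r_0$. We write $S_r$ for the complement in $S$ of the $n$ coordinate discs $\bar B_r$.

\subsection{Truncation}\label{S.trunc}
The field $\hat u=u/\max(1,|u|_g)$ has no more energy than $u$, and
\[
\|j(u)-j(\hat u)\|_{L^1}\le2\int_S(|u|_g-1)_+|Du|_g\vol\le C\e E_\e(u).
\]
Under \eqref{bound}, replacing $u_\e$ by $\hat u_\e$ therefore changes $\omega(u_\e)$ and $\Phi(u_\e)$ by $o(1)$.

\section{The canonical field. Proof of Theorem \ref{T.can} and Proposition \ref{P.W}}\label{S.can}

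In the chart at $a_k$, the function $R_k:=\psi+d_k\log|x|$ has a smooth Laplacian, so it is smooth. Hence $j^*_\Phi+A-d_k\,d\theta$ is smooth and closed, that is,
\begin{equation}\label{jnear}
j^*_\Phi+A=d_k\,d\theta+dh^*_k\qquad\text{with }h_k^*\in C^\infty(\bar\Omega).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T.can}]
By \eqref{jstar}, a unit field $u\in\calX^{1,1}(S)$ is canonical harmonic if and only if $j(u)+\star d\psi$ is harmonic, that is, $j(u)=j^*_\Phi$ for some $\Phi$. Unit fields satisfy $Du=j(u)\,iu$. So $j(u)=j_\Phi^*$ means that $u$ is parallel for the metric connection $D-ij^*_\Phi$ on $S\setminus\{a_k\}_k$.

The holonomy of this connection along a loop $\gamma$ is $\exp\big(i\int_\gamma(j^*_\Phi+A)\big)$, for any choice of $\tau$ along $\gamma$. The connection is flat by \eqref{jstar}, and its holonomy around each $a_k$ is trivial by \eqref{jnear}. The holonomy is therefore a character of $H_1(S;\Z)$. The case $\Phi=0$ shows that $\zeta$ is well defined. A parallel unit field exists if and only if the character equals $1$ on every $\gamma_\ell$, which is the condition $\Phi\in\calL(a;d)$. Such a field is smooth and unique up to a rotation. After adding a constant to $h^*_k$, it is given near $a_k$ by
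\begin{equation}\label{unear}
u^*=e^{i(d_k\theta+h_k^*)}\tau ,
\end{equation}
so it lies in $\calX^{1,p}(S)$ for $p<2$. This proves 1) and 2).

For 3), any convergent sequence of such measures has a subsequence along which $n$ and $d$ are constant and the points converge. Choose the $\gamma_\ell$ away from the limit points. By \eqref{psiG}, the functions $\psi$ converge in $C^1$ near $\gamma_\ell$ to that of the limit measure. Hence so does $\zeta_\ell$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P.W}]
Near $a_k$ we have $\dist(x,a_k)=|x|+O(|x|^2)$ and $|j^*_\Phi|\le C/|x|$. Replacing the domain in \eqref{Wdef} by $S_r$ thus changes the integral by $O(r)$. Since $\star d\psi$ is orthogonal to the harmonic forms, Green's formula on $S_r$ gives
\begin{align*}
\int_{S_r}|j^*_\Phi|_g^2\vol&=|\Phi|^2+\int_{S_r}|d\psi|_g^2\vol+o(1)\\
&=|\Phi|^2-\int_S\kappa\psi\vol+2\pi\sum_k\big(d_kR_k(0)-d_k^2\log r\big)+o(1).
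\end{align*}
So the limit exists. Its value follows from \eqref{psiG}, which yields
\begin{gather*}
R_k(0)=2\pi d_kH(a_k,a_k)+2\pi\sum_{l\ne k}d_lG(a_k,a_l)+\psi_0(a_k),\\
-\int_S\kappa\psi\vol=-\int_S\psi\Delta\psi_0\vol=2\pi\sum_kd_k\psi_0(a_k)+\int_S|d\psi_0|_g^2\vol.\qedhere
\end{gather*}
\end{proof}

\section{Averaging over circles}\label{S.circ}

\begin{lemma}\label{L.circ}
Every square-integrable $1$-form $X$ on $\R^2$ satisfies
\[
\int_0^\infty\!\!\int_{\R^2}\Big(\frac1{2\pi}\int_{\partial B_s(x)}X\Big)^2\,\frac{dx\,ds}{s^3}\le\frac12\int_{\R^2}|X|^2 .
\]
\end{lemma}

\begin{proof}
Regard $X$ as a vector field and let $e_\theta=(\cos\theta,\sin\theta)$. The quantity in parentheses is $\frac s{2\pi}\int_0^{2\pi}X(x+se_\theta)\cdot e_\theta^\perp\,d\theta$. Its Fourier transform in $x$ is
\[
\hat X(p)\cdot\frac s{2\pi}\int_0^{2\pi}e^{is\,p\cdot e_\theta}\,e_\theta^\perp\,d\theta=is\,J_1(s|p|)\,\hat X(p)\cdot\frac{p^\perp}{|p|},
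\]
where $J_\nu$ denotes the Bessel function. By Plancherel's theorem, the left-hand side in the lemma is at most $\|X\|_{L^2}^2\int_0^\infty J_1(z)^2\,dz/z$. The relations $J_0'=-J_1$ and $J_1'=J_0-J_1/z$ give $J_1^2/z=-\frac12(J_0^2+J_1^2)'$. As $J_0^2+J_1^2$ equals $1$ at $0$ and vanishes at infinity, the last integral is $\frac12$.
\end{proof}

We now work in a chart, with $u=v\tau$, $v\in H^1(\Omega;\C)$ and $\rho\le1$. At the scale $s>\Lambda\e$ we cut off the modulus at a level $t_s$ and average the resulting vorticity over discs of radius $s$:
\[
t_s:=1-\frac{\Lambda\e}s,\qquad j_s:=\min(\rho,t_s)^2\,\Theta,\qquad\mu_s(x):=\frac1{\pi s^2}\int_{\partial B_s(x)}j_s .
\]
Let $M_s\vp(x)$ be the mean of $\vp$ over $B_s(x)$. If $\vp$ is bounded and supported in $\bar B_R$, and $R+s<r_0$, then
\begin{equation}\label{dual}
\int\vp\,\mu_s\,dx=\int j_s\wedge d(M_s\vp).
\end{equation}
Indeed, for a smooth form in place of $j_s$ this follows from the theorems of Stokes and Fubini, and both sides are continuous on $L^2$.

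\begin{propo}\label{P.main}
If $\Lambda\e<r$ and $R+r\le r_0$, then
\[
E_\e(u;B_{R+r})\ \ge\ \frac12\int_{\Lambda\e}^r(1-2Ks)\,\|\mu_s\|_{L^1(B_R)}\,\frac{ds}s .
\]
\end{propo}

\begin{proof}
{\it Step 1. One circle.} Let $x\in B_R$ and $\Lambda\e<s<r$ be such that $v$ is $H^1$ on $\Gamma=\partial B_s(x)$. For $0<t<1$ put
\[
N(t):=\frac1{2\pi}\int_\Gamma\one_{\{\rho>t\}}\Theta,\qquad\tilde N(t):=\frac1{2\pi}\int_\Gamma\one_{\{\rho>t\}}(\Theta-A).
\]
If $t$ lies below the interval $\rho(\Gamma)$, then $N(t)$ is a winding number. If $t$ lies above it, then $N(t)=0$. Now $N^2\ge|N|$ for integers, $N^2\ge|N|-\frac14$ for all real numbers, and $|N-\tilde N|\le Ks$. Therefore
\[
\tilde N(t)^2\ge N(t)^2-2Ks|N(t)|\ge(1-2Ks)|N(t)|-\tfrac14\one_{\rho(\Gamma)}(t).
\]
Multiply by $2t$ and integrate over $(0,t_s)$. By Fubini's theorem,
\[
\int_0^{t_s}2tN(t)\,dt=\frac1{2\pi}\int_\Gamma j_s=\frac{s^2}2\mu_s(x).
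\]
The length of $\rho(\Gamma)\cap(0,t_s)$ is the oscillation of $\min(\rho,t_s)$ on $\Gamma$. Hence
\begin{equation}\label{onecircle}
(1-2Ks)\frac{s^2}2|\mu_s(x)|\le\int_0^12t\,\tilde N(t)^2\,dt+\frac12\int_{\Gamma}\one_{\{\rho<t_s\}}|d\rho|\,d\calH^1 .
\end{equation}

\step{Step 2. All circles.} Integrate \eqref{onecircle} over $B_R\times(\Lambda\e,r)$ against $dx\,ds/s^3$, and let $U=B_{R+r}$. By Lemma \ref{L.circ} with $X=\one_{U\cap\{\rho>t\}}(\Theta-A)$, the first term on the right contributes at most
\[
\int_0^1t\int_{U\cap\{\rho>t\}}|\Theta-A|^2\,dx\,dt=\frac12\int_U\rho^2|\Theta-A|^2 .
\]
Since $\rho<t_s$ means $s>\Lambda\e/(1-\rho)$, the second term contributes at most
\[
\frac12\int_U|d\rho|\int_{\Lambda\e/(1-\rho)}^\infty2\pi s\,\frac{ds}{s^3}\,dx=\frac\pi{\Lambda\e}\int_U(1-\rho)|d\rho| .
\]
These are the two terms in \eqref{Eloc}.
\end{proof}

\begin{remark}\label{R.iota}
Take $\sigma=0$ and $\Omega=B_3$, and let $v$ be a competitor for $I(\e)$, truncated and extended by $e^{i\theta}$. By \eqref{dual}, $\int_{B_2}\mu_s=2\pi t_s^2$ for $\Lambda\e<s<1$. Hence $I(\e)+\pi\log3\ge\pi\int_{\Lambda\e}^1t_s^2\,ds/s\ge\pi\logeps-C$, and $\iota_F$ is finite.
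\end{remark}

\section{Compactness}\label{S.comp}

In this section $u_\e$ satisfies \eqref{bound} and $|u_\e|_g\le1$, and $\e$ is small. We write $\omega_\e=\omega(u_\e)$.

\subsection{The vorticity}

\begin{propo}\label{P.comp}
Along a subsequence, \eqref{conv} holds for some $\mu$ as in \eqref{mu}. In the chart at $a_k$,
\begin{equation}\label{rough}
\liminf_{\e\to0}\Big[E_\e(u_\e;B_r)-\pi|d_k|\log\frac r\e\Big]\ge-C\qquad\text{for all }0<r\le r_0 .
\end{equation}
In particular, $\sum_k|d_k|\le T$.
\end{propo}

\begin{proof}
In any chart, write $u_\e=v\tau$ and use the notation of Section \ref{S.circ}. By \eqref{F} and \eqref{bound},
\begin{equation}\label{small}
\int_\Omega|dv|^2\le C\logeps,\qquad\int_\Omega(1-\rho)(|dv|+1)\le C\e\logeps .
\end{equation}
Since $0\le\min(\rho,t_s)^2-t_s^2\rho^2\le\rho^2(1-\rho^2)$, we have $|j_s-t_s^2j(v)|\le(1-\rho^2)|dv|$. So \eqref{jloc} and \eqref{small} turn \eqref{dual}, for Lipschitz $\vp$, into
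\begin{equation}\label{compare}
\Big|\int\vp\,\mu_s\,dx-t_s^2\langle\omega_\e,M_s\vp\rangle\Big|\le C\e\logeps\,\|d\vp\|_\infty .
\end{equation}

\step{Step 1. The Jacobian estimate.} We claim that every Lipschitz $\vp$ on $S$ satisfies
\begin{equation}\label{jac}
|\langle\omega_\e,\vp\rangle|\le C\|\vp\|_\infty+C\e^{1/3}\|d\vp\|_\infty .
\end{equation}
By a partition of unity we may assume that $\vp$ is supported in the disc $B_R$, $R=r_0/2$, of a chart. Proposition \ref{P.main} with $r=\sqrt\e$, together with \eqref{bound}, gives some $s\in(2\Lambda\e,\sqrt\e)$ with $\|\mu_s\|_{L^1(B_R)}\le C$. As $t_s\ge\frac12$, \eqref{compare} bounds $|\langle\omega_\e,M_s\vp\rangle|$ by the right-hand side of \eqref{jac}. Also $\|\vp-M_s\vp\|_\infty\le\sqrt\e\,\|d\vp\|_\infty$, while $\|\omega_\e\|_{L^1(\Omega)}\le C\logeps$ by \eqref{jloc} and \eqref{small}. This proves \eqref{jac}.

The unit ball of $W^{1,\infty}(S)$ is compact for the uniform norm. Choose a subsequence along which $\langle\omega_\e,\vp\rangle$ converges for $\vp$ in a countable dense subset of it. By \eqref{jac} and compactness, the convergence holds uniformly on the whole ball, and the limit is bounded by $C\|\vp\|_\infty$. Thus $\omega_\e\to\mu$ in $W^{-1,1}$ for a finite measure $\mu$.

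\step{Step 2. Quantization.} In a chart, let $0<r<r'$ and $\bar B_{r'}(x)\subset\Omega$, and put
\[
f_\e(R):=\int_{\partial B_R(x)}(j(u_\e)+A),\qquad r<R<r' .
\]
For measurable $b$ with $|b|\le1$, the function $\vp=\int_r^{r'}b(R)\one_{B_R(x)}\,dR$ is $1$-Lipschitz, and in polar coordinates
\begin{equation}\label{radial}
\langle\omega_\e,\vp\rangle=\int_r^{r'}b(R)f_\e(R)\,dR .
\end{equation}
Taking the supremum over $b$ in $\langle\omega_\e-\mu,\vp\rangle$, we get
\begin{equation}\label{f1}
\int_r^{r'}\big|f_\e(R)-\mu(B_R(x))\big|\,dR\to0 .
\end{equation}
By \eqref{small}, outside a set of radii of measure $o(1)$ the circle $\Gamma=\partial B_R(x)$ satisfies $\int_\Gamma(1-\rho)(|dv|+1)\le\sqrt\e$. On such a circle the mean and the oscillation of $(1-\rho)^2$ tend to $0$, so $\rho\ge\frac12$ and $\int_\Gamma\Theta\in2\pi\Z$. Moreover $j(u_\e)+A=\Theta-(1-\rho^2)(\Theta-A)$. Hence
\begin{equation}\label{f2}
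\dist(f_\e(R),2\pi\Z)\le\e^{1/3}\quad\text{outside a set of radii of measure }o(1).
\end{equation}

By \eqref{f1} and \eqref{f2}, $\mu(B_R(x))\in2\pi\Z$ for a.e.\ $R$, and then for all $R$ by left continuity. Letting $R\to0$ shows that all atoms of $\mu$ have mass in $2\pi\Z$, so there are finitely many. The nonatomic part also takes values in $2\pi\Z$ on discs. It therefore vanishes on all discs of small radius $s$, locally uniformly in the centre. Its averages over these discs converge weakly to it as $s\to0$, so it is zero. Finally $\mu(S)=2\pi\chi(S)$ by the Gauss-Bonnet theorem. Thus $\mu$ has the form \eqref{mu}.

\step{Step 3. Proof of \eqref{rough}.} In the chart at $a_k$, fix $r\le r_0/3$ and take $x=0$, $r'=2r$ in Step 2. By \eqref{f1} and \eqref{f2}, the set
\[
Z_\e:=\{R\in(r,2r):|f_\e(R)-2\pi d_k|\le\e^{1/3}\}
\]
has measure at least $r/2$ for small $\e$. As in \cite[Lemma 9.4]{IJ}, we test with an average over these radii, $\vp:=|Z_\e|^{-1}\int_{Z_\e}\one_{B_R}\,dR$. Then $0\le\vp\le1$ and $\|d\vp\|_\infty\le2/r$, and $|\langle\omega_\e,\vp\rangle-2\pi d_k|\le\e^{1/3}$ by \eqref{radial}. For $\Lambda\e<s<r$, we apply \eqref{jac} to $M_s\vp-\vp$ and obtain
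\[
|\langle\omega_\e,M_s\vp\rangle-2\pi d_k|\le C(s+\e^{1/3})/r .
\]
Since $\|\mu_s\|_{L^1(B_{2r})}\ge|\int\vp\,\mu_s|$, \eqref{compare} now gives
\[
(1-2Ks)\|\mu_s\|_{L^1(B_{2r})}\ge2\pi|d_k|-C\Big(\frac\e s+\frac sr+\frac{\e^{1/3}}r\Big).
\]
Inserting this in Proposition \ref{P.main}, we find
\[
E_\e(u_\e;B_{3r})\ge\pi|d_k|\log\frac r\e-C-\frac Cr\,\e^{1/3}\logeps ,
\]
which is \eqref{rough} for the radius $3r$.
\end{proof}

\subsection{The limit field and the flux integrals}

\begin{propo}\label{P.limit}
Suppose that $\sum_k|d_k|=T$ in Proposition \ref{P.comp}. Then all $|d_k|=1$. Along a further subsequence, there is a unit field $u\in\calX^{1,1}(S)$ with the following properties.
\begin{itemize}
\item[1)] For each $r\in(0,r_0)$, $E_\e(u_\e;S_r)$ is bounded and $u_\e\rightharpoonup u$ in $\calX^{1,2}(S_r)$.
\item[2)] In the chart at $a_k$, $u=e^{i(d_k\theta+h_k)}\tau$ with $h_k\in H^1(\Omega)$.
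\item[3)] $j(u)=j^*_\Phi+d\xi$ for some $\Phi\in\calL(a;d)$ and $\xi\in H^1(S)$.
\item[4)] If $\beta$ is a bounded $1$-form that is smooth and co-closed near each $a_k$, then
\[
\int_S(j(u_\e),\beta)_g\vol\to\int_S(j(u),\beta)_g\vol .
\]
In particular, $\Phi(u_\e)\to\Phi$.
\end{itemize}
\end{propo}

\begin{proof}
{\it Step 1. The weak limit.} Subtracting \eqref{rough} from \eqref{bound} gives
\[
\limsup_{\e\to0}E_\e(u_\e;S_r)\le\pi T\log\frac1r+C .
\]
A diagonal argument yields 1) for a unit field $u$ on $S\setminus\{a_k\}_k$. As $|u_\e|_g\le1$ and $u_\e\to u$ in $L^2$, we have $j(u_\e)\rightharpoonup j(u)$ in $L^2(S_r)$. By lower semicontinuity,
\begin{equation}\label{outer}
\frac12\int_{S_r}|j(u)|_g^2\vol\le\pi\sum_k|d_k|\log\frac1r+C .
\end{equation}

\step{Step 2. The singularities.} In the chart at $a_k$, let $\vp\in C_c^\infty(\Omega)$ be constant near $0$. Passing to the limit in $\langle\omega_\e,\vp\rangle$ gives
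\[
\int(j(u)+A)\wedge d\vp=2\pi d_k\vp(0)=\int d_k\,d\theta\wedge d\vp .
\]
So $j(u)+A-d_k\,d\theta$ is closed in $\Omega\setminus\{0\}$ and has period zero. It is therefore the differential of a function $h_k$, and $u=e^{i(d_k\theta+h_k)}\tau$ after adding a constant to $h_k$. The forms $d\theta$ and $dh_k$ are orthogonal on annuli centred at $0$, and $|d\theta||A|$ is integrable. Hence
\[
\frac12\int_{\Omega\setminus B_r}|j(u)|^2=\pi d_k^2\log\frac1r+\frac12\int_{\Omega\setminus B_r}|dh_k-A|^2+O(1).
\]
Sum over $k$, compare with \eqref{outer} and let $r\to0$. We get $\sum d_k^2\le\sum|d_k|$, so all $|d_k|=1$, and then $dh_k\in L^2(\Omega)$. Since a point has zero capacity, $h_k\in H^1(\Omega)$. This proves 2). It also shows that $u\in\calX^{1,1}(S)$ and that $\omega(u)=\mu$ in the charts. Away from the $a_k$ the same identity follows from Step 1.

\step{Step 3. The lattice.} By Step 2, \eqref{jstar} and \eqref{jnear}, the form $j(u)+\star d\psi$ is closed and square-integrable on $S$. Its Hodge decomposition reads $j(u)=j^*_\Phi+d\xi$, with $\xi\in H^1(S)$ and $\Phi=\Phi(u)$. The unit field $e^{-i\xi}u$ has current $j^*_\Phi$, so $\Phi\in\calL(a;d)$ by Theorem \ref{T.can}.

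\step{Step 4. Proof of 4).} By the Poincar\'e lemma, $\beta=\beta_0+\star df$, where $f\in C^\infty(S)$ and $\beta_0$ is bounded and vanishes near each $a_k$. The pairing of $j(u_\e)$ with $\beta_0$ converges by Step 1. Its pairing with $\star df$ equals $\langle\kappa\vol-\omega_\e,f\rangle$, and $\omega_\e\to\omega(u)$. The last assertion is the case $\beta=\eta_m$.
\end{proof}

\section{The $\Gamma$-limit. Proof of Theorem \ref{T.main}}\label{S.gamma}

Point 1) of the theorem follows from Section \ref{S.trunc} and Propositions \ref{P.comp} and \ref{P.limit}. For the other two points let all $|d_k|=1$, and recall from the proof of Proposition \ref{P.W} that
\begin{equation}\label{Wr}
\frac12\int_{S_r}|j^*_\Phi|_g^2\vol=n\pi\log\frac1r+W(a,d,\Phi)+o_r(1).
\end{equation}
Here $o_r(1)$ denotes a function of $r$ alone that tends to $0$ with $r$.

\subsection{Upper bound}

\begin{proof}[Proof of Theorem \ref{T.main}, point 3)]
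Let $r=\sqrt\e$. By \eqref{iota}, truncation and, if $d_k=-1$, conjugation, there is $w_k\in H^1(B_r;\C)$ with $|w_k|\le1$, $w_k=e^{id_k\theta}$ on $\partial B_r$ and
\[
E^0_\e(w_k;B_r)=\pi\log\frac r\e+\iota_F+o(1).
\]
Set $u_\e=u^*(a,d,\Phi)$ in $S_r$ and $u_\e=e^{ih_k^*}w_k\tau$ in the disc $B_r$ at $a_k$. The traces match by \eqref{unear}. In this disc, $Du_\e=e^{ih^*_k}\big(dw_k+i(dh_k^*-A)w_k\big)\tau$, the form $dh_k^*-A$ is bounded, and $e^{2\sigma}=1+O(r)$. Therefore
\[
E_\e(u_\e;B_r)=E^0_\e(w_k;B_r)+O(r\logeps).
\]
Adding \eqref{Wr} gives the limit of the energy. By the Cauchy-Schwarz inequality in the discs and \eqref{jnear}, $\|j(u_\e)-j^*_\Phi\|_{L^1(S)}\le Cr\logeps^{1/2}$. This gives \eqref{conv} and $\Phi(u_\e)\to\Phi$.
\end{proof}

\subsection{Lower bound}

We first compare a planar vortex core with $I$.

\begin{lemma}\label{L.core}
Fix $r>0$ and a real function $h\in H^1(B_r)$ whose trace lies in $H^1(\partial B_r)$. Let $v_\e\in H^1(B_r;\C)$ satisfy $\rho_\e:=|v_\e|\le1$ and
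\[
v_\e\rightharpoonup e^{i(\pm\theta+h)}\ \text{ in }H^1(\partial B_r),\qquad\int_{\partial B_r}(1-\rho_\e)\,d\calH^1\le L\e
\]
for some $L$. Then, with an absolute constant $C$,
\[
\liminf_{\e\to0}\Big[E^0_\e(v_\e;B_r)-\pi\log\frac r\e\Big]\ge\iota_F-C\int_{B_r}|dh|^2 .
\]
\end{lemma}

\begin{proof}
The convergence on $\partial B_r$ is uniform. So there we can write $v_\e=\rho_\e e^{i(\pm\theta+h_\e)}$, where $h_\e\to h$ weakly in $H^1$ and hence strongly in $H^{1/2}$. We extend $v_\e$ to $U=B_{2r}\setminus\bar B_r$ as $\tilde\rho_\e e^{i(\pm\theta+\tilde h_\e)}$.

Let $\tilde h_\e$ be harmonic in $U$, equal to $h_\e$ on $\partial B_r$, and equal on $\partial B_{2r}$ to the mean of $h$ over $B_r$. The trace and Poincar\'e inequalities, which are scale invariant here, give
\[
\frac12\int_U|{\pm d\theta}+d\tilde h_\e|^2=\pi\log2+\frac12\int_U|d\tilde h_\e|^2\le\pi\log2+C\int_{B_r}|dh|^2+o(1).
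\]

For $\lambda>0$ let $\tilde\rho_\e(Re^{i\theta}):=\min\{1,\ \rho_\e(re^{i\theta})+\lambda(R-r)/\e\}$. The set $\{\tilde\rho_\e<1\}$ has radial width at most $\e/\lambda$ and area at most $2L\e^2/\lambda$. In $E^0_\e(\tilde\rho_\e;U)$, the radial derivative thus contributes at most $L\lambda$ and the angular derivative contributes $O(\e/\lambda)$. The potential contributes at most $(L/\lambda)\sup_UF(\tilde\rho_\e^2)$, which tends to $0$ because $\tilde\rho_\e\to1$ uniformly.

On $\partial B_{2r}$ the extension is a constant rotation of $e^{\pm i\theta}$. By \eqref{iota},
\[
\pi\log\frac{2r}\e+\iota_F\le I\Big(\frac\e{2r}\Big)\le E^0_\e(v_\e;B_r)+\pi\log2+C\int_{B_r}|dh|^2+L\lambda+o(1).
\]
Let $\e\to0$ and then $\lambda\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.main}, point 2)]
We may assume that the lower limit is not $+\infty$, and pass to a sequence that attains it. Then \eqref{bound} holds with $T=n$, and we are free to take subsequences. By Section \ref{S.trunc} we may assume that $|u_\e|_g\le1$. Let $u$, $h_k$ and $\xi$ be given by Proposition \ref{P.limit}. By point 4) there, its vector $\Phi$ is the given one.

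\step{Step 1. Away from the vortices.} The form $j^*_\Phi$ is co-closed, and by \eqref{jnear} its radial component is bounded near each $a_k$. Integrating by parts and using the trace inequality on $B_r$, we get
\[
\Big|\int_{S_r}(j^*_\Phi,d\xi)_g\vol\Big|\le C\sum_k\int_{\partial B_r}|\xi|\,d\calH^1\le C\sum_k\int_{B_r}\Big(\frac{|\xi|}r+|d\xi|\Big)=o_r(1),
\]
since $\xi\in H^1$. Lower semicontinuity and \eqref{Wr} then give
\begin{equation}\label{far}
\liminf_{\e\to0}E_\e(u_\e;S_r)\ge\frac12\int_{S_r}|j^*_\Phi+d\xi|_g^2\vol\ge n\pi\log\frac1r+W(a,d,\Phi)-o_r(1).
\end{equation}

\step{Step 2. Near the vortices.} Write $u_\e=v_\e\tau$ in the chart at $a_k$. By Proposition \ref{P.limit}, point 1), and Fatou's lemma, for a.e.\ $r$ there is a subsequence along which
\[
\int_{\partial B_r}\Big(|dv_\e|^2+\frac{(1-|v_\e|)^2}{\e^2}\Big)d\calH^1
\]
is bounded in all $n$ charts. The traces of $v_\e$ converge in $L^2(\partial B_r)$ to that of $e^{i(d_k\theta+h_k)}$. So for a.e.\ $r$ the hypotheses of Lemma \ref{L.core} hold along this subsequence, with $h=h_k$ and with $\e':=e^{Kr}\e$ in place of $\e$.

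On $B_r$ we have $e^{2\sigma}/\e^2\ge1/\e'^2$ and
\[
|dv_\e-iAv_\e|^2=|dv_\e|^2-2(j(u_\e),A)-|v_\e|^2|A|^2 .
\]
Consequently
\[
E_\e(u_\e;B_r)\ge E^0_{\e'}(v_\e;B_r)-\int_{B_r}(j(u_\e),A)-Cr^2 .
\]
As $A$ is co-closed, Proposition \ref{P.limit}, point 4), applies to $\beta=\one_{B_r}A$. The last integral therefore tends to $\int_{B_r}(j(u),A)=o_r(1)$. By Lemma \ref{L.core},
\begin{equation}\label{near}
\liminf_{\e\to0}\Big[E_\e(u_\e;B_r)-\pi\log\frac r\e\Big]\ge\iota_F-\pi Kr-C\int_{B_r}|dh_k|^2-o_r(1)=\iota_F-o_r(1).
\end{equation}

\step{Step 3. Conclusion.} Adding \eqref{far} and the $n$ inequalities \eqref{near}, we obtain
\[
\liminf_{\e\to0}\big[E_\e(u_\e)-n\pi\logeps\big]\ge W(a,d,\Phi)+n\iota_F-o_r(1)
\]
along the subsequence of Step 2. The original sequence attains the lower limit in the theorem, so that lower limit obeys the same bound for a.e.\ $r$. Let $r\to0$.
\end{proof}

\end{document}
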